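\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\partial}
\newcommand{\RR}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\UU}{\mathbb U}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{A short proof of existence and velocity localization\\ of weak Boltzmann shocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Starting from the Mott-Smith interpolation between the two end Maxwellians,
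we give a short proof of the theorem of M\'etivier and Zumbrun on weak shock
profiles of the hard-sphere Boltzmann equation: existence, local uniqueness,
second-order agreement with the Navier--Stokes profile, and pointwise decay
in velocity at near-Maxwellian rate. The profile equation splits exactly
into a scalar Riccati equation and a kinetic equation whose linear part has
constant coefficients. A penalty of rank six makes this linear part
coercive, and one contraction, set directly in the pointwise weighted norm,
gives the profile together with all its derivatives.
\end{abstract}

\tableofcontents

\section{Introduction}

We consider standing shock profiles of the Boltzmann equation,
\begin{equation}\label{Bode}
\xi_1\D_x f=Q(f,f),\qquad \lim_{x\to\pm\infty}f(x,\xi)=f_\pm(\xi),
\qquad x\in\RR,\ \xi\in\RR^3 .
\end{equation}
Traveling profiles reduce to these by a Galilean change of frame.
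The collision operator is that of hard spheres, which we write in symmetric form:
\begin{equation}\label{Q}
Q(g,h)=\frac12\int_{\RR^3}\!\int_{S^2}
\big(g'h'_*+g'_*h'-gh_*-g_*h\big)\,|\Omega\cdot(\xi-\xi_*)|\,d\Omega\,d\xi_* .
\end{equation}
Here $g,g_*,g',g'_*$ are the values of $g$ at $\xi$, $\xi_*$,
$\xi'=\xi+(\Omega\cdot(\xi_*-\xi))\Omega$ and $\xi'_*=\xi+\xi_*-\xi'$.

The density $\rho$, velocity $v$ and temperature $T$ of $f$ are defined by
\[
u=Rf:=\int\big(1,\xi,\tfrac12|\xi|^2\big)f\,d\xi
=\big(\rho,\ \rho v,\ \tfrac12\rho(|v|^2+3T)\big).
\]
Since $RQ(g,h)=0$, the flux $R(\xi_1f)$ is constant along a profile.
The equilibria are the Maxwellians
$M_u=\rho(2\pi T)^{-3/2}e^{-|\xi-v|^2/2T}$, with $\rho,T>0$.
Their flux is the Euler flux
\[
R(\xi_1M_u)=\big(\rho v_1,\ \rho v_1v+\rho Te_1,\ \tfrac12\rho v_1(|v|^2+5T)\big).
\]
We take $f_\pm=M_{u_\pm}$, where $(u_-,u_+)$ is a \emph{standing shock}.
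This means that the Rankine--Hugoniot and entropy conditions hold:
\begin{equation}\label{RH}
R(\xi_1M_{u_+})=R(\xi_1M_{u_-}),\qquad v_{1,+}<v_{1,-}.
\end{equation}

The corresponding Navier--Stokes profile $\bar u_{NS}$ joins $u_-$ to $u_+$ and solves
\begin{equation}\label{NS}
\begin{gathered}
R(\xi_1M_u)-R(\xi_1M_{u_\pm})=\big(0,\ \Sigma,\ v\cdot\Sigma+\kappa\sqrt T\,\D_xT\big),\\
\Sigma=\mu\sqrt T\,\D_x\big(v_1,\tfrac34v_2,\tfrac34v_3\big),
\end{gathered}
\end{equation}
where $\mu,\kappa>0$ are the Chapman--Enskog constants recalled in \eqref{mukappa}.
This is in effect a planar ODE. The profile exists and is unique up to
translation \cite{Gi}. For $u_\pm$ near a fixed state and $\eps=|u_+-u_-|$
small, the translate can be chosen so that
\begin{equation}\label{NSbds}
|\D_x^k(\bar u_{NS}-u_\pm)|\le C_k\eps^{k+1}e^{-\theta_k\eps|x|},
\qquad x\gtrless0,\quad k\ge0,
\end{equation}
with $C_k,\theta_k>0$ independent of $u_\pm$ (\cite{Pe}; see also \cite{MaZ,ABN}).
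We fix such a translate.

To a fluid profile $u(x)$ one associates the Chapman--Enskog distribution
$f_u=M_u+G_u$, where
\begin{equation}\label{CE}
2Q(M_u,G_u)=\xi_1\D_xM_u-(\D_uM_u)\,R(\xi_1\D_xM_u),\qquad RG_u=0 .
\end{equation}
Our aim is to prove the following result, which is \cite[Theorem 1.1]{MZ}.

\begin{theo}\label{main}
Let a fluid state $u_0$ and $\eta>0$ be given. There are positive constants
$\eps_0$, $C_k$, $\delta_k$, $c_0$, $c_1$ with the following property.
For each standing shock with $|u_+-u_0|\le\eps_0$ and
$\eps=|u_+-u_-|\le\eps_0$, problem \eqref{Bode} has a solution $\bar f$
such that, for every $k\ge0$,
\begin{equation}\label{bds}
\begin{aligned}
|\D_x^k(R\bar f-\bar u_{NS})(x)|&\le C_k\eps^{k+2}e^{-\delta_k\eps|x|},\\
|\D_x^k(\bar f-f_{\bar u_{NS}})(x,\xi)|
 &\le C_k\eps^{k+2}e^{-\delta_k\eps|x|}M_{u_0}(\xi)^{1-\eta},\\
|\D_x^k(\bar f-f_\pm)(x,\xi)|
 &\le C_k\eps^{k+1}e^{-\delta_k\eps|x|}M_{u_0}(\xi)^{1-\eta},\qquad x\gtrless0 .
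\end{aligned}
\end{equation}
Every solution $f$ satisfying
\begin{equation}\label{uniq}
|\D_x^k(f-f_{\bar u_{NS}})(x,\xi)|
\le c_k\eps^{k+1}e^{-\delta_k\eps|x|}M_{u_0}(\xi)^{1/2},\qquad k=0,1,
\end{equation}
is a translate of $\bar f$. The same statements hold with $M_{\bar u_{NS}}$
in place of $f_{\bar u_{NS}}$.
\end{theo}

In \cite{MZ}, condition \eqref{uniq} is also imposed for $k=2$, so the
uniqueness class here is slightly larger.

Weak Boltzmann shocks were first constructed by Nicolaenko and Thurber
\cite{NT} and by Caflisch and Nicolaenko \cite{CN}. They use a
Lyapunov--Schmidt reduction built on an $\eps$-dependent generalized
eigenvalue problem, a method recently extended to mixtures and soft
potentials in \cite{DLZ}. Liu and Yu proved positivity \cite{LY1} and
studied invariant manifolds \cite{LY2}.
M\'etivier and Zumbrun \cite{MZ} linearize about the Navier--Stokes profile.
They invert the resulting variable-coefficient operator by Kawashima-type
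energy estimates, a linearized Chapman--Enskog expansion, vanishing
viscosity and Galerkin approximation, and then pass to pointwise bounds and
higher weights in two further steps. Their scheme is adapted to long-range
interactions in \cite{ABN,W}. Pogan and Zumbrun \cite{PZ} obtain the
profiles, in weighted $L^2$ norms in velocity, from a center manifold
theorem that they prove for degenerate evolution equations. These works
also contain results, such as positivity and monotonicity, that are not
part of Theorem~\ref{main} and are not addressed here.

The proof below needs no eigenvalue perturbation, no invariant manifold and
no linear kinetic theory about a varying state. It rests on two
observations. First, the line through $M_{u_-}$ and $M_{u_+}$ has exactly
the right flux and end states, and on this line $Q$ is a fixed function of
$\xi$ times a quadratic polynomial. The position $\tau$ along the line then
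obeys $\dot\tau=1-\tau^2+O(\eps)$. Second, the remainder has six vanishing
moments, and penalizing these makes the linearized collision operator
positive definite. On the whole real line the penalty disappears by itself,
because a linear ODE with constant coefficients has no nonzero solution in
$L^2(\RR)$.

The ingredients have earlier sources, and the contribution of this paper is
their combination. The interpolation is Mott-Smith's ansatz \cite{MS}. The
splitting into a Riccati equation and a remainder, and the function $\phi$
used for it, go back to \cite{NT,CN}. Our space $\EE$ is the center subspace
of \cite{PZ}, where the Fourier transform is also used to invert a
constant-coefficient operator. These are the closest earlier arguments.
Penalization was used for half-space problems by Ukai, Yang and Yu
\cite{UYY}, and combined with a Lyapunov--Schmidt reduction by Bernhoff and
Golse \cite{BG}. Norms of type $L^\infty_\xi H^k_x$ come from Grad and Ukai;
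see \cite{U}. The change of space by separating large and bounded velocities
follows Caflisch \cite{C}; see also \cite{GMM}.

Besides the facts on the Navier--Stokes profile stated above, the only
result we quote is the classical Proposition~\ref{grad}.

\section{Normalization of the end states}\label{s:norm}

By \eqref{RH}, the mass flux $j=\rho_\pm v_{1,\pm}$ is nonzero. Reflecting
$(x,\xi_1)$ if necessary, we take $j>0$. The quantities $v_2$, $v_3$,
$P:=v_1+T/v_1$ and $v_1^2+5T=5Pv_1-4v_1^2$ do not jump. Hence
$v_*:=\frac12(v_{1,+}+v_{1,-})=\frac58P$. Let $u_*$ be the state with
velocity $(v_*,v_2,v_3)$, density $\rho_*=j/v_*$ and temperature
$T_*=\frac35v_*^2$. Since $T=v_1(P-v_1)$, we have
\[
v_{1,\pm}=v_*(1\mp\hat\eps),\qquad \rho_\pm=\frac{\rho_*}{1\mp\hat\eps},
\qquad T_\pm=T_*\Theta(\pm\hat\eps),
\]
where $\Theta(\sigma)=(1-\sigma)(1+\frac53\sigma)$ and
$\hat\eps=(\rho_+-\rho_-)/(\rho_++\rho_-)>0$.
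Thus $\hat\eps$ is comparable to $\eps$, and $|u_*-u_0|\le C\eps_0$.
We may assume $\eta\le\frac12$. For $\eps_0$ small,
\begin{equation}\label{weights}
M_{u_*}^{1-\eta/2}\le CM_{u_0}^{1-\eta},\qquad M_{u_0}^{1/2}\le CM_{u_*}^{1/3}.
\end{equation}

The substitution
$f\mapsto\rho_*^{-1}T_*^{3/2}f\big(x/\rho_*,\sqrt{T_*}\,\xi+(0,v_2,v_3)\big)$
preserves \eqref{Bode}, \eqref{NS} and \eqref{CE}, and its parameters stay
in a compact set. We apply it and write $\eps$ for $\hat\eps$. With
$c=\sqrt{5/3}$, the end states become
\[
u_\pm=U(\pm\eps),\qquad
U(\sigma):\quad \rho=\frac1{1-\sigma},\quad v=c(1-\sigma)e_1,\quad T=\Theta(\sigma).
\]
Along this curve the flux is
\begin{equation}\label{flux}
R(\xi_1M_{U(\sigma)})=\big(c,\ \tfrac83e_1,\ 2c^3(1-\sigma^2)\big).
\end{equation}
From now on the reference Maxwellian is
\[
M=M_{U(0)}=(2\pi)^{-3/2}e^{-|\zeta|^2/2},\qquad \zeta=\xi-ce_1 .
\]
By \eqref{weights}, it suffices to prove the theorem for this family, with
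the weight $M^s$, $s=1-\eta/2$, in \eqref{bds} and the weight $M^{1/3}$ in
\eqref{uniq}. Constants below may depend on $s$, but not on $\eps$.

\section{The collision operator}

Let $\HH=L^2(M^{-1}d\xi)$, with scalar product $(\cdot,\cdot)$. Let $\UU$ be
the span of $M$, $\xi_iM$ and $|\xi|^2M$, so that $g\perp\UU$ means $Rg=0$.
The linearized operator is $L=2Q(M,\cdot)=-\nu+K$, where
\[
\begin{aligned}
\nu&=\iint M_*\,|\Omega\cdot(\xi-\xi_*)|\,d\Omega\,d\xi_*,\\
Kg&=\iint(M'g'_*+M'_*g'-Mg_*)\,|\Omega\cdot(\xi-\xi_*)|\,d\Omega\,d\xi_* .
\end{aligned}
\]
The following facts go back to Hilbert, Carleman and Grad; see
\cite[Chapter 7]{CIP} or \cite[Chapter 3]{Gl}.

\begin{prop}\label{grad}
(i) $\nu$ is comparable to $\la\xi\ra=(1+|\xi|^2)^{1/2}$.

(ii) $K$ is bounded and self-adjoint on $\HH$, and $M^{-1/2}KM^{1/2}$ is an
integral operator whose kernel satisfies
$\sup_\xi\int k(\xi,\xi_*)^2d\xi_*<\infty$.
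In particular, $|Kg|\le CM^{1/2}\|g\|_\HH$.

(iii) $\ker L=\UU$, and there is $\gamma_0>0$ such that
$-(Lg,g)\ge\gamma_0\|g\|_\HH^2$ whenever $\nu g\in\HH$ and $g\perp\UU$.
\end{prop}

\subsection{Pointwise estimates}

For $0<s<1$, let $\BB^s$ be the space of Borel functions of $\xi$ with norm
$\sup M^{-s}|g|$. The map $u\mapsto M_u$ is smooth from a neighborhood of
$U(0)$ to $\BB^s$. For any function space $X$, we give $\nu X$ the norm
$\|h/\nu\|_X$.

\begin{lem}\label{QK}
For $0<s<1$, the operators $Q:\BB^s\times\BB^s\to\nu\BB^s$ and
$K:\BB^s\to\BB^s$ are bounded. They remain so if each term in their
integrands is replaced by its absolute value.
\end{lem}

\begin{proof}
Let $|g|,|h|\le M^s$. The bound for $Q$ follows from $M'M'_*=MM_*$ and
$|\Omega\cdot(\xi-\xi_*)|\le\la\xi\ra\la\xi_*\ra$. For the same reasons, the
terms in the integrand of $Kg$ are together at most
\[
\big((M')^{1-s}+(M'_*)^{1-s}+M^{1-s}\big)\,\la\xi\ra M^s\,\la\xi_*\ra M_*^s .
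\]
Put $t=|\Omega\cdot\zeta|/|\zeta|$, which is uniformly distributed on
$[0,1]$ as $\Omega$ ranges over $S^2$. Since $\zeta'-\zeta$ is parallel to
$\Omega$ and $\zeta'_*\cdot\Omega=\zeta\cdot\Omega$, we have
$|\zeta'|\ge\sqrt{1-t^2}\,|\zeta|\ge(1-t)|\zeta|$ and $|\zeta'_*|\ge t|\zeta|$.
The integral is therefore at most
\[
C\la\xi\ra M^s\int_0^1e^{-(1-s)t^2|\zeta|^2/2}\,dt\le CM^s. \qedhere
\]
\end{proof}

\begin{lem}\label{Linv}
For $\frac12<s<1$, $L$ is an isomorphism from $\BB^s\cap\ker R$ onto
$\nu\BB^s\cap\ker R$.
\end{lem}

\begin{proof}
Let $h\in\nu\BB^s\cap\ker R\subset\HH$. By Proposition~\ref{grad}, there is
a unique $g\in\HH\cap\ker R$ with $Lg=h$, and $\|g\|_\HH\le C\|h\|_\HH$.
Let $\chi$ be the indicator function of a large ball $\{|\xi|\le n\}$. Then
\[
g-\nu^{-1}(1-\chi)Kg=\nu^{-1}(\chi Kg-h).
\]
By Proposition~\ref{grad}(ii), the right side has $\BB^s$ norm at most
$C\|h\|_{\nu\BB^s}$. For $n$ large, $\nu^{-1}(1-\chi)K$ has norm at most
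$\frac12$ on both $\HH$ and $\BB^s$. The Neumann series for $g$ therefore
converges in $\BB^s$.
\end{proof}

By Lemma~\ref{QK}, $2Q(M_u,\cdot)$ is a smooth family of operators between
the same two spaces, so it is invertible for $u$ near $U(0)$. The right side
of \eqref{CE} lies in $\ker R$ because $RM_u=u$. Hence
\begin{equation}\label{Gamma}
G_u=\Gamma(u)\,\D_xu,\qquad\text{with $\Gamma$ smooth with values in $(\BB^s)^5$.}
\end{equation}

\subsection{Penalization and coercivity}

Define
\begin{equation}\label{r}
r=\D_\sigma M_{U(\sigma)}\big|_{\sigma=0}=\big(\tfrac13|\zeta|^2-c\zeta_1\big)M .
\end{equation}
Then $\xi_1r=-cA+\frac23B$, where
$A=(\zeta_1^2-\frac13|\zeta|^2)M$ and $B=\frac12\zeta_1(|\zeta|^2-5)M$
lie in $\ker R$. The longitudinal viscosity and the heat conductivity in
\eqref{NS} are, by definition,
\begin{equation}\label{mukappa}
\mu=-(A,L^{-1}A),\qquad\kappa=-(B,L^{-1}B).
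\end{equation}
Set $\phi=L^{-1}(\xi_1r)$. Since $L$ preserves parity in $\zeta$,
\begin{equation}\label{b}
b:=-(\phi,\xi_1r)=c^2\mu+\tfrac49\kappa>0 .
\end{equation}
The six-dimensional space $\EE=\UU\oplus\RR\phi$ satisfies
\begin{equation}\label{closed}
L\EE=\RR\,\xi_1r\subset\xi_1\EE .
\end{equation}
Choose an orthonormal basis $\phi_1,\dots,\phi_6$ of $\EE$ and put
\[
Zg=\big((\xi_1\phi_j,g)\big)_{1\le j\le6},\qquad
\Lambda g=-Lg+Z^*Zg=-Lg+\sum_j(\xi_1\phi_j,g)\,\xi_1\phi_j .
\]
By Lemma~\ref{Linv}, $\EE\subset\BB^{s'}$ for every $s'<1$. So for every
$s\in(0,1)$, the integrals defining $Z$ and $(\phi_j,\cdot)$ converge
absolutely and are bounded on $\nu\BB^s$. The identity
$(\phi_j,Lg)=(L\phi_j,g)$ extends to $g\in\BB^s$ by truncating $g$ and using
Lemma~\ref{QK} for dominated convergence.

\begin{lem}\label{coer}
There is $\gamma>0$ such that $(\Lambda g,g)\ge\gamma\|g\|_\HH^2$ whenever
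$\nu g\in\HH$.
\end{lem}

\begin{proof}
We first show that $Z$ is injective on $\UU$. Let
$g=(\alpha_0+\alpha\cdot\zeta+\frac12\alpha_4(|\zeta|^2-3))M$ with $Zg=0$.
The integrals of $\xi_1g$ against $1,\zeta_1,\zeta_2,\zeta_3$ vanish:
\[
c\alpha_0+\alpha_1=\alpha_0+c\alpha_1+\alpha_4=c\alpha_2=c\alpha_3=0 .
\]
Thus $g=\alpha_0r$, and then $0=(\xi_1\phi,g)=-b\alpha_0$ gives $g=0$.

Now write a general $g$ as $g_0+g_1$ with $g_0\in\UU$ and $g_1\perp\UU$.
Then $\|g_0\|_\HH\le C|Zg_0|\le C|Zg|+C\|g_1\|_\HH$, while
$(\Lambda g,g)\ge\gamma_0\|g_1\|_\HH^2+|Zg|^2$.
\end{proof}

\section{Construction of the profile}

\subsection{Mott-Smith approximation}

Define $d$ and $m$ by $M_{u_\pm}=M\pm\eps d+\eps^2m$. By Taylor's formula,
$d=r+O(\eps^2)$ and $m=O(1)$ in $\BB^s$. By \eqref{flux},
\begin{equation}\label{dm}
R(\xi_1d)=0,\qquad R(\xi_1m)=(0,0,-2c^3).
\end{equation}
For $\tau\in\RR$, let
\[
F_\tau=\tfrac{1-\tau}2M_{u_-}+\tfrac{1+\tau}2M_{u_+}=M+\eps\tau d+\eps^2m .
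\]
Since $Q(F_\tau,F_\tau)$ is quadratic in $\tau$ and vanishes at $\tau=\pm1$,
\begin{equation}\label{MS}
Q(F_\tau,F_\tau)=\eps^2(\tau^2-1)\,q,\qquad q:=Q(d,d).
\end{equation}
At $\tau=0$ this reads $q=-Lm-\eps^2Q(m,m)$. By \eqref{r}, $r/M$ equals
$\frac13|\xi|^2$ plus an affine function of $\xi$. So \eqref{dm} and
\eqref{b} give
\[
(\phi,q)=-(\xi_1r,m)+O(\eps^2)=\tfrac43c^3+O(\eps^2),\qquad
(\phi,\xi_1d)=-b+O(\eps^2).
\]
We may therefore define
\begin{equation}\label{lambda}
\lambda=-\eps\frac{(\phi,q)}{(\phi,\xi_1d)}=\frac{4c^3}{3b}\,\eps+O(\eps^3),
\qquad p=\frac\lambda\eps\,\xi_1d,\qquad \ell(h)=\frac{(\phi,h)}{(\phi,p)} .
\end{equation}
The functions $p,q$ are bounded in $\nu\BB^s$, and $\ell$ is bounded on
$\nu\BB^s$, uniformly in $\eps$. By construction,
\begin{equation}\label{pq}
Rp=Rq=0,\qquad\ell(p)=1,\qquad\ell(q)=-1 .
\end{equation}

\subsection{Nonlinear perturbation equations}

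Let $y=\lambda x$, and let a dot denote $\D_y$. We look for
\begin{equation}\label{ansatz}
f=F_{\tau(y)}+\eps^2w(y,\xi),\qquad Zw=0 .
\end{equation}
By \eqref{MS}, the equation $\xi_1\D_xf=Q(f,f)$ becomes
\begin{equation}\label{pert}
\dot\tau\,p+\lambda\xi_1\dot w-Lw=(\tau^2-1)q+\eps N,\qquad
N:=Q(2\tau d+2\eps m+\eps w,\,w).
\end{equation}
The constraint $Zw=0$ and \eqref{closed} give $\ell(\lambda\xi_1\dot w-Lw)=0$.
Applying $\ell$, we see that \eqref{pert} is equivalent to the system
\begin{align}
\dot\tau&=1-\tau^2+\eps\ell(N),\label{eqtau}\\
\lambda\xi_1\dot w-Lw&=(\tau^2-1)(p+q)+\eps\big(N-\ell(N)p\big).\label{eqw}
\end{align}
By \eqref{pq}, the right side of \eqref{eqw} is orthogonal to $\EE$ for any
$\tau$ and $w$. We fix the translation by $\tau(0)=0$ and write
$\tau=\tanh y+a$. Then \eqref{eqtau} reads
\begin{equation}\label{eqa}
\dot a+2(\tanh y)\,a=-a^2+\eps\ell(N),\qquad a(0)=0 .
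\end{equation}

\subsection{Fixed-point iteration scheme}

Fix $0<s<1$ and $0\le\delta\le\frac12$. For functions $a(y)$ and
$g(y,\xi)$, the latter Borel in $\xi$, put
\[
|a|_\delta=\|e^{\delta|y|}a\|_{L^2(\RR)},\qquad
|g|_\delta=\sup_\xi M(\xi)^{-s}\,|g(\cdot,\xi)|_\delta .
\]
For either kind of function, set
\[
[g]=|g|_\delta+|\dot g|_\delta,\qquad
\|g\|=\sum_{k\ge0}\frac{\delta^k}{k!}\,[\D_y^kg].
\]
Let $Y_\delta$ and $X^s_\delta$ be the Banach spaces of functions $a$ and $g$
with $\|\cdot\|$ finite. When $\delta=0$ only the term $k=0$ is present, and
only one derivative is required.

Sobolev's inequality gives $e^{\delta|y|}|a(y)|\le[a]$. Hence, for $\delta>0$,
\begin{equation}\label{point}
|\D_y^kg(y,\xi)|\le k!\,\delta^{-k}e^{-\delta|y|}M(\xi)^s\,\|g\| .
\end{equation}
It also gives $[a_1a_2]\le2[a_1][a_2]$. With Leibniz' rule, Minkowski's
inequality and Lemma~\ref{QK}, we obtain
\begin{equation}\label{alg}
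\|a_1a_2\|\le2\|a_1\|\|a_2\|,\quad \|ag\|\le2\|a\|\|g\|,\quad
\|Q(g,h)/\nu\|\le C\|g\|\|h\| .
\end{equation}
The last two bounds also hold for $g$ independent of $y$, with its $\BB^s$
norm in place of $\|g\|$. Likewise $\|\ell(h)\|\le C\|h/\nu\|$. Finally,
Cauchy's estimates in the strip $|\mathrm{Im}\,y|\le1$ give
$|\D_y^k\tanh y|\le Ck!$ and $|\D_y^k(1-\tanh^2y)|\le Ck!\,e^{-2|y|}$.
So, uniformly in $\delta$ and for either kind of function $g$,
\begin{equation}\label{tanh}
\|(\tanh y)g\|\le C\|g\|,\qquad\|1-\tanh^2y\|\le C .
\end{equation}

The linear theory we need is the following. It is proved in
Section~\ref{s:lin}.

\begin{prop}\label{lin}
There is $\delta_*\in(0,\frac12]$, and for each $s\in(0,1)$ there are
$\lambda_*,C>0$, such that the following holds for $0\le\delta\le\delta_*$
and $0<\lambda\le\lambda_*$.

(i) For $h\in Y_\delta$, the solution $a=Jh$ of $\dot a+2(\tanh y)a=h$,
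$a(0)=0$, satisfies $\|a\|\le C\|h\|$.

(ii) For $h\in\nu X_\delta^s$ with $h(y,\cdot)\perp\EE$ for all $y$, the problem
\[
\lambda\xi_1\dot w-Lw=h,\qquad Zw=0
\]
has a unique solution $w=Sh$ in $X^s_\delta$, and $\|w\|\le C\|h/\nu\|$.
\end{prop}

Thus $(a,w)\in Y_\delta\times X^s_\delta$ solves \eqref{eqw}, \eqref{eqa}
and $Zw=0$ if and only if it is a fixed point of $\cT=(\cT_1,\cT_2)$, where
\[
\cT_1=J\big(-a^2+\eps\ell(N)\big),\qquad
\cT_2=S\big((\tau^2-1)(p+q)+\eps(N-\ell(N)p)\big).
\]

\begin{prop}\label{fix}
Let $0<s<1$ and $0\le\delta\le\delta_*$. There are $\beta,C>0$ such that,
for $\eps$ small, $\cT$ has exactly one fixed point in
$\cB=\{\|a\|\le\beta,\ \eps\|w\|\le\beta\}$. It satisfies
$\|a\|\le C\eps$ and $\|w\|\le C$.
\end{prop}

\begin{proof}
Let $\beta,\eps\le1$, and let $\Delta$ denote the difference of the values at
two points of $\cB$. By \eqref{alg} and \eqref{tanh}, on $\cB$ we have
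\[
\|N/\nu\|\le C\|w\|,\qquad
\eps\|\Delta N/\nu\|\le C\big(\beta\|\Delta a\|+\eps\|\Delta w\|\big).
\]
Also $\|\tau^2-1\|\le C$ and $\|\Delta(\tau^2)\|\le C\|\Delta a\|$.
By Proposition~\ref{lin}, there is $C_*$, independent of $\beta$ and $\eps$,
such that
\[
\begin{aligned}
\|\cT_1\|&\le C_*\big(\|a\|^2+\eps\|w\|\big),&\qquad
\|\Delta\cT_1\|&\le C_*\big(\beta\|\Delta a\|+\eps\|\Delta w\|\big),\\
\|\cT_2\|&\le C_*,&
\|\Delta\cT_2\|&\le C_*\big(\|\Delta a\|+\eps\|\Delta w\|\big).
\end{aligned}
\]
In the norm $\|a\|+\sqrt\eps\,\|w\|$, the Lipschitz constant of $\cT$ on
$\cB$ is at most $C_*(\beta+2\sqrt\eps)$. This is less than $1$ for $\beta$
and $\eps$ small, which gives uniqueness. For $\eps$ small, the closed set
$\{\|a\|\le2C_*^2\eps,\ \|w\|\le C_*\}$ lies in $\cB$ and is mapped into
itself. It therefore contains a fixed point.
\end{proof}

\section{Existence for the linearized problem}\label{s:lin}

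\subsection{The scalar equation}

\begin{proof}[Proof of Proposition \ref{lin}(i)]
We have
\begin{equation}\label{J}
a(y)=\int_0^y\frac{\cosh^2t}{\cosh^2y}\,h(t)\,dt,\qquad
\frac{\cosh^2t}{\cosh^2y}\le4e^{-2|y-t|}\ \text{ for $t$ between $0$ and $y$.}
\end{equation}
Young's inequality gives $|a|_\delta\le C|h|_\delta$, and the equation then
gives $[a]\le C|h|_\delta$. This settles the case $\delta=0$. For
$\delta>0$, let $\|\cdot\|_n$ be the sum of the terms $k\le n$ in
$\|\cdot\|$. The first bound in \eqref{tanh} holds for these partial sums, so
\[
\|a\|_{n+1}\le[a]+\delta\|\dot a\|_n\le C\|h\|+C\delta\|a\|_n .
\]
If $C\delta_*\le\frac12$, induction gives $\|a\|_n\le2C\|h\|$ for all $n$.
\end{proof}

\subsection{The penalized equation}

Let $\cH=L^2(\RR;\HH)$. Let $\cX$ be the space of Borel maps
$\xi\mapsto g(\cdot,\xi)\in L^2(\RR)$ with $|g|_0<\infty$. Write
\[
\cL=\lambda\xi_1\D_y+\Lambda=D-\widetilde K,\qquad
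D=\lambda\xi_1\D_y+\nu,\qquad\widetilde K=K-Z^*Z .
\]

\begin{lem}\label{pen}
Let $0<s<1$ and $\lambda>0$. For $h\in\nu\cX$, the equation $\cL g=h$ has a
unique solution $g\in\cX$. It satisfies $|g|_0\le C|h/\nu|_0$, with $C$
independent of $\lambda$.
\end{lem}

\begin{proof}
{\bf a)} We first invert $\cL$ on $\cH$. After Fourier transform in $y$, $D$
is multiplication by $i\lambda\xi_1\omega+\nu$, while $\widetilde K$ is
bounded and self-adjoint. So $\cL$ is closed on the domain of $D$, and
$\cL^*$ has the same domain. By Lemma~\ref{coer},
\[
\mathrm{Re}\,(\cL g,g)_\cH=\mathrm{Re}\,(\cL^*g,g)_\cH
=(\Lambda g,g)_\cH\ge\gamma\|g\|_\cH^2 .
\]
Hence $\cL$ is injective with closed and dense range, and its inverse on
$\cH$ has norm at most $1/\gamma$.

{\bf b)} The operator $\widetilde K$ is bounded on $\cX$, by
Lemma~\ref{QK} and Minkowski's inequality. By Proposition~\ref{grad}(ii),
it also satisfies
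$\|\widetilde Kg(\cdot,\xi)\|_{L^2}\le CM(\xi)^{1/2}\|g\|_\cH$.
With $\chi$ the indicator function of $\{|\xi|\le n\}$, it follows that
\begin{equation}\label{swap}
\chi\widetilde K\ \text{ maps each of $\cX$ and $\cH$ boundedly into }\cX\cap\cH .
\end{equation}
For each $\xi$, the operator $D^{-1}$ has norm at most $1/\nu(\xi)$ on
$L^2(\RR)$. Fix $n$, independent of $\lambda$, so large that
$D^{-1}(1-\chi)\widetilde K$ has norm at most $\frac12$ on both $\cX$ and
$\cH$. Then
\[
\cL_0:=\cL+\chi\widetilde K=D-(1-\chi)\widetilde K
\]
is inverted in both spaces by the same Neumann series, and $\cL_0^{-1}$ is
bounded from $\nu\cX$ to $\cX$ and from $\cH$ to $\cH$.

{\bf c)} Given $h\in\nu\cX$, let $g_1=\cL_0^{-1}h\in\cX$. By a) and
\eqref{swap}, there is $g_2\in\cH$ with $\cL g_2=\chi\widetilde Kg_1$. Then
\[
g_2=\cL_0^{-1}\chi\widetilde K(g_1+g_2).
\]
By \eqref{swap}, the right side belongs to $\cX$, and we take it as the
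representative of $g_2$. Now $g=g_1+g_2\in\cX$ satisfies
$\cL_0g=h+\chi\widetilde Kg$, that is, $\cL g=h$. Each step is bounded
uniformly in $\lambda$.

If $g\in\cX$ and $\cL g=0$, then $g=\cL_0^{-1}\chi\widetilde Kg\in\cH$ and
$Dg=\widetilde Kg\in\cH$. By a), $g=0$ for almost every $\xi$. Hence
$g=D^{-1}\widetilde Kg=0$ for every $\xi$.
\end{proof}

\subsection{Removal of the penalty}

\begin{proof}[Proof of Proposition \ref{lin}(ii)]
Any solution satisfies $\cL w=h$, which gives uniqueness. Conversely, let
$w=\cL^{-1}h\in\cX$.

Conjugation by $e^{\delta|y|}$ changes $\cL$ into
$\cL-\lambda\delta\,\mathrm{sgn}(y)\,\xi_1$. The added term has norm
$O(\lambda)$ from $\cX$ to $\nu\cX$. For $\lambda$ small, Lemma~\ref{pen}
and a Neumann series therefore solve the conjugated equation with source
$e^{\delta|y|}h$. By uniqueness in $\cX$, its solution is $e^{\delta|y|}w$.
Thus $|w|_\delta\le C|h/\nu|_\delta$. Since $\cL^{-1}$ commutes with
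translations in $y$, difference quotients show that
$\D_y^kw=\cL^{-1}\D_y^kh$ for each $k$ occurring in $\|\cdot\|$. Summing over
$k$ gives $\|w\|\le C\|h/\nu\|$.

It remains to show that $z=Zw\in H^1(\RR;\RR^6)$ vanishes. Pair $\cL w=h$
with $\phi_j$. Since $h\perp\EE$,
\[
\lambda\dot z_j=(L\phi_j,w)-\sum_i(\phi_j,\xi_1\phi_i)\,z_i .
\]
By \eqref{closed}, $(L\phi_j,w)$ is a fixed linear combination of the $z_i$.
So $\dot z=\mathsf Az$ for a constant matrix $\mathsf A$. Then
$(i\omega-\mathsf A)\hat z(\omega)=0$, so $\hat z=0$ almost everywhere and
$z=0$.
\end{proof}

\section{Chapman--Enskog estimate and proof of the theorem}

We write $g=\cO(\eps^n)$ if for each $k\ge0$ there are $C_k,\theta_k>0$,
independent of $\eps$, such that
\[
|\D_y^kg(y)|\le C_k\eps^ne^{-\theta_k|y|},\qquad y\in\RR .
\]
If $g$ depends on $\xi$, the left side is the $\BB^s$ norm. This property is
preserved by bounded translations in $y$, and by multiplication by functions
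whose $y$-derivatives of each order $k\ge0$ are bounded uniformly in $\eps$.

\subsection{The Navier--Stokes profile}

The Navier--Stokes profile is close to the same Mott-Smith profile.

\begin{lem}\label{NSMS}
Let $\frac12<s<1$. After a translation of $\bar u_{NS}$ by $O(1)$ in $y$, both
$M_{\bar u_{NS}}-F_{\tanh y}$ and $f_{\bar u_{NS}}-F_{\tanh y}$ are $\cO(\eps^2)$.
\end{lem}

\begin{proof}
The mass equation in \eqref{NS} is $\rho v_1=c$. The transverse equations
$\frac34\mu\sqrt T\,\D_xv_i=cv_i$, $i=2,3$, have only the bounded solution
$v_i=0$. Write $v_1=c(1-\eps\vartheta)$. By \eqref{NSbds},
$\alpha:=\vartheta-\tanh y=\cO(1)$. In particular $\dot\vartheta$ and
$1-\vartheta^2$ are $\cO(1)$, and $\vartheta$ vanishes at a bounded distance
from the origin. We translate so that $\vartheta(0)=0$.

By \eqref{flux}, the two remaining equations are
\[
\begin{aligned}
\mu\sqrt T\,v_1\D_xv_1&=c\big(T-\Theta(\eps\vartheta)\big),\\
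\sqrt T\,(\kappa\,\D_xT+\mu v_1\D_xv_1)
&=\tfrac52c\big(T-\Theta(\eps\vartheta)\big)+2c^3\eps^2(1-\vartheta^2).
\end{aligned}
\]
The first shows that $T=\Theta(\eps\vartheta)+\cO(\eps^2)$, that is,
\begin{equation}\label{oncurve}
\bar u_{NS}=U(\eps\vartheta)+\cO(\eps^2).
\end{equation}
Subtract $\frac52$ times the first equation from the second. Since
$\Theta'(0)=\frac23$, we get
\[
2c^3\eps^2(1-\vartheta^2)=\sqrt T\big(\kappa\,\D_xT-\tfrac32\mu v_1\D_xv_1\big)
=\eps\lambda\Big(\big(\tfrac23\kappa+\tfrac32c^2\mu\big)\dot\vartheta+\cO(\eps)\Big).
\]
By \eqref{b}, $\frac23\kappa+\frac32c^2\mu=\frac32b$. So \eqref{lambda} gives
$\dot\vartheta=1-\vartheta^2+\cO(\eps)$, or
\[
\dot\alpha+(2\tanh y+\alpha)\,\alpha=\cO(\eps),\qquad\alpha(0)=0 .
\]
As $\alpha$ is bounded in $L^1(\RR)$, the integrating factor is comparable to
$\cosh^2y$. The kernel bound in \eqref{J} then gives
$|\alpha|\le C\eps e^{-\theta|y|}$ for some $\theta>0$. Differentiating the
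equation repeatedly, we obtain $\alpha=\cO(\eps)$. Hence
$F_\vartheta-F_{\tanh y}=\eps\alpha d=\cO(\eps^2)$.

Next, $F_\vartheta$ is the value at $\sigma=\eps\vartheta$ of the affine
interpolant of $\sigma\mapsto M_{U(\sigma)}$ with nodes $\pm\eps$. So
\[
M_{U(\eps\vartheta)}-F_\vartheta=\eps^2(\vartheta^2-1)\,W(\eps,\eps\vartheta)=\cO(\eps^2),
\]
where the second divided difference $W$ is smooth with values in $\BB^s$.
Together with \eqref{oncurve}, this proves the claim for $M_{\bar u_{NS}}$.
Finally, $G_{\bar u_{NS}}=\cO(\eps^2)$ by \eqref{Gamma} and \eqref{NSbds}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We use the normalization of Section~\ref{s:norm} and the translate of
Lemma~\ref{NSMS}. The translation affects only the constants in \eqref{bds}
and \eqref{uniq}. The argument is the same for $f_{\bar u_{NS}}$ and for
$M_{\bar u_{NS}}$.

\begin{proof}[Existence and estimates]
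Apply Proposition~\ref{fix} with $s=1-\eta/2$ and $\delta=\delta_*$. Then
\[
\bar f=F_{\tanh y}+\eps ad+\eps^2w
\]
solves \eqref{Bode}, and $\|\bar f-F_{\tanh y}\|\le C\eps^2$. By
\eqref{point}, $\bar f-F_{\tanh y}=\cO(\eps^2)$. Since $\D_x=\lambda\D_y$
and $\lambda$ is comparable to $\eps$, Lemma~\ref{NSMS} gives the second
line of \eqref{bds}. The first line follows on applying $R$. The third
follows from $F_{\tanh y}-f_\pm=\eps(\tanh y\mp1)d$.
\end{proof}

\begin{proof}[Uniqueness]
Now take $s=\frac13$ and $\delta=0$. Let $f$ be a solution satisfying
\eqref{uniq}, and put $g=f-F_{\tanh y}$ and $\beta_1=c_0+c_1+\eps$. By
Lemma~\ref{NSMS}, $\|g\|\le C\beta_1\eps$. The flux $R(\xi_1g)$ is constant,
by \eqref{Bode} and \eqref{dm}. It is also square integrable, so it vanishes.
Define
\[
a=\frac{(\xi_1\phi,g)}{\eps\,(\xi_1\phi,d)},\qquad
w=\eps^{-2}(g-\eps ad),\qquad\tau=\tanh y+a .
\]
Then $Zw=0$, so $f$ has the form \eqref{ansatz}. Moreover
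$\|a\|+\eps\|w\|\le C\beta_1$.

Since $\tau\to\pm1$ at $\pm\infty$, it has a zero $y_0$. There
$|\tanh y_0|\le\|a\|$, so $|y_0|\le C\beta_1$ when $\beta_1$ is small.
Translating $f$ by $y_0$ replaces $w$ by $w(y+y_0,\xi)$ and $a$ by
\[
a(y+y_0)+\tanh(y+y_0)-\tanh y .
\]
The new pair satisfies $a(0)=0$, and still $\|a\|+\eps\|w\|\le C\beta_1$.
For $c_0$, $c_1$ and $\eps_0$ small, it is therefore the unique fixed point of
$\cT$ in $\cB$. So all solutions satisfying \eqref{uniq} are translates of
one another. By \eqref{bds}, $\bar f$ is one of them if $\eps_0$ is small.
\end{proof}

\begin{rem}
By \eqref{point}, the profile is analytic in $x$ in a strip of width of
order $1/\eps$. Also, since Proposition~\ref{fix} holds for every
$s\in(0,1)$, the exponent $\frac12$ in \eqref{uniq} can be replaced by any
smaller positive number.
\end{rem}

\end{document}
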